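# Retracing Steps: Kleene Algebra with Domain Is Complete for Relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleene algebra with domain (KAD) extends regular expressions with an operator for the states from which a program has a terminating run. Together with the dual range operator, it expresses correctness and incorrectness triples in one equational language. Its intended models are algebras of relations, which raises a basic question: *do the axioms prove every law that holds for relations?* Positive answers were known for the star-free fragment, under an infinitary continuity axiom, and for the one-directional variant in which tests have complements. We prove completeness for the standard finitary axioms, without complements. The result extends to range, converse and antidomain, and so covers modal Kleene algebra and nested regular expressions. It also holds under any finite set of hypotheses comparing tests. The main obstacle is that, without complements, a computation cannot be split according to the tests that fail along it. We overcome it with the strategy of the U-Turn program logic: a forward pass records its choices, and a backward pass retraces only the recorded steps.

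## 1 Introduction

Algebraic methods replace reasoning about executions with calculation, and completeness theorems guarantee that nothing is lost in the exchange. Kleene algebra proves all valid equations between regular expressions [10]. Kleene algebra with tests does the same for propositional while programs [12].

Neither theory can name the states that a program reaches, or those from which it can reach a goal. Desharnais, Möller and Struth [5] added domain and range operators for this purpose, and Desharnais and Struth [6] gave the one-sorted axioms that are now standard. These operators are what is needed to treat Incorrectness Logic (IL) [17] algebraically alongside Hoare logic [16]. They also capture Sufficient Incorrectness Logic (SIL) [1]. With converse, they give the nested regular expressions used to query graph databases [18].

**The Problem.** Are the axioms of KAD complete for relations? McLean [14] described the free relational algebras, proved that their equational theory is decidable, and showed that the axioms suffice for the star-free fragment. The finitary axiomatisation of the full signature remained open. Mbacke [13] treated star-continuous algebras, which obey an infinitary axiom. Sedlár [20] proved completeness in the presence of an antidomain operator, which complements tests, but without range or converse.

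Complements matter because the usual proofs split every step of a program according to the exact set of tests that hold before and after it. Even simple laws seem to call for such a split.

**Example 1.1.** Let $p,q$ be tests, and write $d$ and $r$ for domain and range. Assume
$$r(pa)\le p+q \qquad\text{and}\qquad p\,d(aq)\le q .$$
Thus a step from $p$ ends in $p$ or $q$, and it can end in $q$ only if it started in $q$. For relations it follows that $pa^*\le qa^*+a^*p$, because "$p$ and not $q$" is an invariant of $a$. This invariant cannot be written in the language.

One might try to adjoin the missing complements to an arbitrary algebra. The next example shows that this is impossible.

**Example 1.2.** Order seven elements by $0<w<y<x<v<1$ and $w<p<v$. Let $+$ be the join and $1$ the unit, and let every star be $1$. To multiply two elements other than $1$, replace $x$ by $y$ and take the meet. Let $d$ fix $0$, send $w$ and $p$ to $p$, and send the other elements to $1$. This is a KAD in which $x\le y+p$ and $px\le y$. If $p$ had a complement $\bar p$ in a larger algebra, we would get $x=px+\bar px\le y$, which is false.

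**Contribution.** We settle the problem positively, in two steps.

First, we show that every Kleene algebra supports case analysis on tests *without complements*, including under a star (Theorem 3.4). The idea comes from U-Turn, by Ascari, Bruni, Gori and Raad [2], where a backward analysis follows the choices and assertions recorded by a forward derivation. In our setting, the forward pass tentatively treats a test as false until it is found to be true. When that happens, a backward pass carries the discovery along the recorded steps and repairs them. We borrow this strategy, but use no theorem of [2].

Second, we prove relational completeness for domain, for domain with range, and for domain with converse (Theorem 4.1). In each case the theorem allows hypotheses comparing tests. Completeness with antidomain follows (Corollary 4.9).

**Example 1.3.** Return to Example 1.1. The first hypothesis gives $pa\le pa(p+q)$, so a forward induction yields
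$$pa^*\le (pa)^*(p+qa^*).$$
The factor $(pa)^*$ records that $p$ held before each step. The test $q$ cannot be moved backward over an arbitrary $a$, but it can be moved over a recorded step, since the second hypothesis gives $paq\le qa$. A backward induction yields $(pa)^*qa^*\le qa^*$, and the law follows.

**Structure of the Paper.** Section 2 fixes the axioms and the results we rely on. Section 3 develops case analysis without complements. Section 4 proves completeness, and Section 5 concludes. Full proofs are in Appendix A.

## 2 Background

### 2.1 Kleene Algebra

A *Kleene algebra* is an idempotent semiring, ordered by $x\le y$ iff $x+y=y$, with a star satisfying
$$1+xx^*\le x^*,\qquad 1+x^*x\le x^*,\qquad xy\le y\Rightarrow x^*y\le y,\qquad yx\le y\Rightarrow yx^*\le y .$$
We use four published facts.

**(F1)** Every inclusion between the languages of two regular expressions holds in every Kleene algebra $K$ [10]. Hence an assignment of elements of $K$ to finitely many letters extends to a homomorphism $\mathrm{val}$ from regular languages to $K$. Square matrices over $K$ form a Kleene algebra, and $\mathrm{val}$, applied entrywise, commutes with the matrix operations.

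**(F2)** The *pivot* of a square matrix $N$ at an index $\gamma$ is the matrix with entries $N_{\alpha\beta}+N_{\alpha\gamma}N_{\gamma\gamma}^*N_{\gamma\beta}$. Pivoting once at every index, in any order, turns $M$ into $MM^*$. This holds for languages [15], and so in every Kleene algebra by (F1).

**(F3)** Suppose a Kleene algebra has an operation $^\circ$ satisfying $x\le xx^\circ x$ and
$$x^{\circ\circ}=x,\qquad (x+y)^\circ=x^\circ+y^\circ,\qquad (xy)^\circ=y^\circ x^\circ,\qquad (x^*)^\circ=(x^\circ)^* .\tag{1}$$
Then it satisfies every inequality between regular expressions with converse that is valid for relations [3, 8, 10].

**(F4)** Nondeterministic two-way finite automata accept only regular languages [21].

### 2.2 Domain, Range and Converse

We consider three theories. The theory $\mathsf{KAD}$ adds to Kleene algebra the axioms of [6]:
$$x\le d(x)x,\qquad d(xy)=d(x\,d(y)),\qquad d(x)\le1,\qquad d(0)=0,\qquad d(x+y)=d(x)+d(y).$$
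The theory $\mathsf{KADR}$ adds to $\mathsf{KAD}$ an operator $r$ with the mirror images of these five axioms, together with $d(r(x))=r(x)$ and $r(d(x))=d(x)$. The theory $\mathsf{KADC}$ adds to $\mathsf{KAD}$ an operator $^\circ$ with the laws (1) and $d(x)\le xx^\circ$. In $\mathsf{KADC}$, $r(x)$ abbreviates $d(x^\circ)$.

A *test* is an element $p$ with $d(p)=p$. The following facts are standard [6].

**Lemma 2.1.** *Tests include $0$, $1$ and every $d(x)$. They are idempotent, commute, and are closed under sums and products. The map $d$ is monotone, $d(xy)\le d(x)$, and $d(px)=p\,d(x)$ for every test $p$. In $\mathsf{KADR}$ the mirror statements hold for $r$, with the same tests. In $\mathsf{KADC}$ we have $x\le xx^\circ x$, and $p^\circ=p$ for every test $p$.*

### 2.3 Relational Validity and Triples

A *structure* interprets each variable as a binary relation on a set of states. Sum, product, star and $^\circ$ denote union, composition, reflexive transitive closure and converse. The terms $d(g)$ and $r(g)$ denote the identity restricted to the domain and to the range of $g$.

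A *test term* is built from $0$, $1$ and terms $d(g)$, $r(g)$ by sums and products. A *test hypothesis* is an inequality between test terms. An arbitrary assertion is represented by $d(b)$ for a fresh variable $b$. The usual triples are test hypotheses:

| Triple | Inequality |
|---|---|
| Hoare: $\{p\}\ g\ \{q\}$ | $r(pg)\le q$ |
| IL: $[p]\ g\ [q]$ | $q\le r(pg)$ |
| SIL: $\langle p\rangle\ g\ \langle q\rangle$ | $p\le d(gq)$ |

We write $H\vDash e\le f$ if every structure satisfying $H$ satisfies $e\le f$. We write $H\vdash_{\mathsf T}e\le f$ if the inequality is derivable from $H$ in the theory $\mathsf T$. Equivalently, it holds in every algebra of $\mathsf T$ under every valuation satisfying $H$.

## 3 Case Analysis without Complements

Fix a Kleene algebra $K$ and a finite set $\Phi$ of commuting idempotents below $1$. A *type* is a subset $\alpha\subseteq\Phi$. Put
$$\alpha^+=\prod_{p\in\alpha}p,\qquad\qquad \alpha^-=\sum_{p\in\Phi\setminus\alpha}p .$$
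Intuitively, $\alpha^+$ says that all tests in $\alpha$ hold, and $\alpha^-$ says that some other test holds. We have
$$\varnothing^+=1,\qquad \alpha^+\beta^+=(\alpha\cup\beta)^+,\qquad \alpha^+\alpha^-=\sum_{\delta\supsetneq\alpha}\delta^+ .\tag{2}$$

There may be no element saying that *exactly* the tests in $\alpha$ hold. We therefore specify a split into cases only through its partial sums.

**Definition 3.1 (Decomposition).** A matrix $M$ over $K$, indexed by types, *decomposes* $x\in K$ if for all $\alpha,\beta$
$$\alpha^+x\,\beta^+=\sum_{\alpha'\supseteq\alpha,\ \beta'\supseteq\beta}M_{\alpha'\beta'} .$$

In particular, $M_{\alpha\beta}\le\alpha^+x\beta^+$, and $x$ is the sum of all entries of $M$. In the algebra of all relations on a set, one can take for $M_{\alpha\beta}$ the pairs of $x$ whose endpoints have exactly the types $\alpha$ and $\beta$. In general the entries may overlap.

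Matrix multiplication keeps only those products whose intermediate types agree. The results of this section show that nothing is lost by dropping the others, although they need not be zero.

**Proposition 3.2.** *If $M$ decomposes $x$ and $N$ decomposes $y$, then $M+N$ decomposes $x+y$ and $MN$ decomposes $xy$.*

When two factors disagree on the intermediate type, we pass the union of the two types to both and decompose again. This terminates because the type grows. Under a star, one repair may disturb the neighbouring junction, and so on for an unbounded distance. The next lemma handles this for one type at a time.

**Lemma 3.3 (Retracing).** *Let $N$ decompose $y$, and let $\gamma$ be a type with $y\,\gamma^+\gamma^-y\le y$. Then the pivot of $N$ at $\gamma$ decomposes $y(\gamma^+y)^*$.*

*Proof sketch.* The forward pass records blocks $N_{\gamma\gamma}$, whose junctions are assumed to have type exactly $\gamma$. If a further test turns out to hold at a junction, the hypothesis merges the two adjacent blocks into one. Decomposing the merged block may expose a further test at its left end. The backward pass then repeats the merge along the recorded blocks. Each pass uses one of the two induction axioms for star. ∎

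The hypothesis of the lemma is always met if we pivot at larger types first.

**Theorem 3.4.** *If $M$ decomposes $x$, then $MM^*$ decomposes $xx^*$.*

## 4 Completeness: Following Paths of Types

We can now state our main result.

**Theorem 4.1 (Completeness).** *Let $\mathsf T$ be $\mathsf{KAD}$, $\mathsf{KADR}$ or $\mathsf{KADC}$. For all terms $e,f$ and every finite set $H$ of test hypotheses in the signature of $\mathsf T$,*
$$H\vDash e\le f\quad\iff\quad H\vdash_{\mathsf T}e\le f .$$

The case of $\mathsf{KAD}$ with $H=\varnothing$ answers the question of Section 1. By Section 2.3, the theorem also shows that $\mathsf{KADR}$ derives every relationally valid finitary rule mixing Hoare, IL and SIL triples. Some restriction on hypotheses is necessary, since the full Horn theory of relational Kleene algebras is $\Pi^1_1$-complete [9].

Soundness is immediate, because relations satisfy the axioms. For completeness, assume $H\vDash e\le f$. Fix an algebra $K$ of $\mathsf T$ and a valuation satisfying $H$. We identify terms with their values and must show that $e\le f$ in $K$.

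### 4.1 Types and Paths

We write each hypothesis $p\le q$ as $d(p)\le d(q)$. In $\mathsf{KADC}$ we push converses down to variables, using (1) and Lemma 2.1. From now on, *subterm* means a subterm of $e$, $f$ or $H$.

A *step* is a variable of $e,f,H$ or, in $\mathsf{KADC}$, the converse of one. We identify $a^{\circ\circ}$ with $a$. Each subterm $g$ is a regular expression whose *symbols* are steps and the outermost terms $d(\cdot)$ and $r(\cdot)$ in $g$. Let $L(g)$ be its language over these symbols.

Let $\Phi\subseteq K$ consist of the tests $d(\mathrm{val}(w^{-1}L(g)))$ for subterms $d(g)$, and $r(\mathrm{val}(L(g)w^{-1}))$ for subterms $r(g)$. Here $w$ ranges over words, and $\mathrm{val}$ sends each symbol to its value. A regular language has finitely many left and right quotients, so $\Phi$ is finite. Taking $w$ empty shows that $\Phi$ contains every subterm $d(g)$ and $r(g)$.

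**Definition 4.2.** A type $\alpha$ is *consistent* if $\alpha^+\not\le\alpha^-$. For a step $s$, the triple $(\alpha,s,\beta)$ is an *edge* if
$$\alpha^+s\,\beta^+\not\le\alpha^-s+s\,\beta^- .$$
A *path* is a sequence $\alpha_0s_1\alpha_1\cdots s_n\alpha_n$, with $n\ge0$, of consistent types joined by edges. It *matches* $g$ if $L(g)$ contains a word $w_0s_1w_1\cdots s_nw_n$ in which each $w_k$ is a possibly empty sequence of test symbols whose values lie in $\alpha_k$.

Both ends of an edge are consistent. In $\mathsf{KADC}$, taking converses shows that $(\alpha,s,\beta)$ is an edge iff $(\beta,s^\circ,\alpha)$ is.

A *weighting* is a family of tests $t_\alpha$ such that
$$t_\alpha\le\alpha^+\le t_\alpha+\alpha^- ,$$
with $t_\alpha=0$ for inconsistent $\alpha$. The *default* weighting has $t_\alpha=\alpha^+$ for consistent $\alpha$. Other weightings are needed only for converse.

Given a weighting, we attach a matrix $M(g)$ to each subterm. Let $J$ be the diagonal matrix with entries $t_\alpha$.

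- For a step $s$, the entry $M(s)_{\alpha\beta}$ is $t_\alpha s\,t_\beta$ if $(\alpha,s,\beta)$ is an edge, and $0$ otherwise.
- For a test symbol $p$, the matrix $M(p)$ keeps the entries of $J$ at types containing $p$ and is $0$ elsewhere.
- $M(0)=0$ and $M(1)=J$, and $M$ preserves sums and products.
- $M(g^*)=J+M(g)M(g)^*$.

We read a path of positive length as a word of edges, and evaluate it by $\mathrm{val}(\alpha,s,\beta)=t_\alpha s\,t_\beta$. Let $P_{\alpha\beta}(g)$ be the set of such paths from $\alpha$ to $\beta$ that match $g$.

**Proposition 4.3.** *For every weighting, $M(g)$ decomposes $g$. Moreover, $P_{\alpha\beta}(g)$ is regular and*
$$M(g)_{\alpha\beta}=\mathrm{val}(P_{\alpha\beta}(g))+\begin{cases}t_\alpha&\text{if }\alpha=\beta\text{ and the path }\alpha\text{ of length }0\text{ matches }g,\\0&\text{otherwise.}\end{cases}$$

Consistent types therefore describe correctly which paths exist.

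**Lemma 4.4.** *Let $\alpha$ be consistent. A subterm $d(g)$ belongs to $\alpha$ iff some path starting at $\alpha$ matches $g$. A subterm $r(g)$ belongs to $\alpha$ iff some path ending at $\alpha$ matches $g$.*

### 4.2 Domain and Range

An *unfolding* of a path $\pi$ of length $n$ is built as follows. Start with typed nodes $0,\dots,n$, linked by the steps of $\pi$. For each node $v$, of type $\alpha$:

- for each subterm $d(g)\in\alpha$, attach a fresh copy of a path from $\alpha$ matching $g$, identifying its first node with $v$;
- for each subterm $r(g)\in\alpha$, attach a fresh copy of a path to $\alpha$ matching $g$, identifying its last node with $v$.

Treat every new node in the same way. The required paths exist by Lemma 4.4, and the resulting undirected graph is a tree. It becomes a structure by letting $a$ relate $v$ to $w$ when there is an $a$-link from $v$ to $w$ or an $a^\circ$-link from $w$ to $v$.

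**Lemma 4.5.** *In an unfolding, a subterm $d(g)$ or $r(g)$ holds at a node iff it belongs to the type of that node. A subterm $g$ relates $v$ to $w$ iff some walk from $v$ to $w$ spells a path matching $g$. The unfolding satisfies $H$.*

Without converse, the only walk from $0$ to $n$ is $\pi$ itself. So every path matching $e$ also matches $f$, and Proposition 4.3 gives $e\le f$.

### 4.3 Converse

With converse, a walk for $f$ may move back and forth along $\pi$, or enter an attached path and return. We summarise these detours by relations between automaton states.

Fix a finite automaton for $L(f)$, without empty transitions. Let $Q$ be its set of states and $\mathrm{Acc}$ the set of pairs consisting of an initial and a final state. Let $f_{ij}\in K$ be the value of the language of words leading from $i$ to $j$. Then
$$1\le f_{ii},\qquad f_{ij}f_{jk}\le f_{ik},\qquad f=\sum_{(i,j)\in\mathrm{Acc}}f_{ij},\tag{3}$$
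and $\sigma\le f_{ij}$ for each transition $(i,\sigma,j)$.

A *label* is a pair $(\alpha,\Lambda)$, where $\alpha$ is a consistent type and $\Lambda$ is a preorder on $Q$ containing $(i,j)$ for every test transition $(i,p,j)$ with $p\in\alpha$. For a set $\mathcal L$ of labels, an *$\mathcal L$-path* is a path in which each position $k$ carries a label $(\alpha_k,\Lambda_k)\in\mathcal L$. A *run* on it consists of moves of three kinds:

- from $(k,i)$ to $(k,j)$, if $(i,j)\in\Lambda_k$;
- from $(k-1,i)$ to $(k,j)$, if $(i,s_k,j)$ is a transition;
- from $(k,i)$ to $(k-1,j)$, if $(i,s_k^\circ,j)$ is a transition.

For $\pi$ of length $n$, let $\mathrm{Cross}(\pi)$ be the set of pairs $(i,j)$ with a run from $(0,i)$ to $(n,j)$. Let $\mathrm{Loop}(\pi)$ be the set of pairs with a run from $(0,i)$ to $(0,j)$.

A *certificate* for $\mathcal L$ is a family of tests $t_\lambda$, for $\lambda\in\mathcal L$, such that:

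1. $t_{(\alpha,\Lambda)}\le f_{ij}$ for all $(i,j)\in\Lambda$;
2. the sums $t_\alpha=\sum_{(\alpha,\Lambda)\in\mathcal L}t_{(\alpha,\Lambda)}$ form a weighting.

Given a certificate, we evaluate a labelled edge $(\lambda,s,\lambda')$ as $t_\lambda s\,t_{\lambda'}$.

**Lemma 4.6.** *Fix a certificate for $\mathcal L$ and a regular set $L$ of $\mathcal L$-paths of positive length.*

1. *If $(i,j)\in\mathrm{Cross}(\pi)$ for all $\pi\in L$, then $\mathrm{val}(L)\le f_{ij}$.*
2. *If $(i,j)\in\mathrm{Loop}(\pi)$ for all $\pi\in L$, then $d(\mathrm{val}(L))\le f_{ij}$.*

A certificate shows that the detours listed in a label are available in the algebra. We also need an unfolding that has no other detours. Let $\mathrm{Next}(\mathcal L)$ be the set of labels $(\alpha,\Lambda)$ such that, for every subterm $d(g)\in\alpha$, some $\mathcal L$-path $\rho$ starting at type $\alpha$ matches $g$ and has $\mathrm{Loop}(\rho)\subseteq\Lambda$.

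**Lemma 4.7.** *Some set $\mathcal L$ has a certificate and satisfies $\mathcal L=\mathrm{Next}(\mathcal L)$.*

**Lemma 4.8.** *If $\mathcal L=\mathrm{Next}(\mathcal L)$ and an $\mathcal L$-path $\pi$ matches $e$, then $\mathrm{Cross}(\pi)$ meets $\mathrm{Acc}$.*

Together with Proposition 4.3, these three lemmas give Theorem 4.1 for $\mathsf{KADC}$.

### 4.4 Antidomain and the Full Relation

The *antidomain* $\neg x$ denotes the identity restricted to the states outside the domain of $x$. Its axioms are
$$d(\neg x)=\neg x,\qquad d(x)\,\neg x=0,\qquad d(x)+\neg x=1 .$$
Adding it to $\mathsf{KADR}$ gives modal Kleene algebra. The constant $\top$ denotes the full relation and has the single axiom $x\le\top$.

**Corollary 4.9.** *Theorem 4.1 remains true when antidomain is added to any of the three theories. It also remains true when $\top$ is added to $\mathsf{KADC}$, with or without antidomain.*

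### 4.5 Relation with Earlier Completeness Proofs

The closest result is Sedlár's [20], which corresponds to the equational case of Corollary 4.9 for $\mathsf{KAD}$ with antidomain. Pous, Rot and Wagemaker [19] prove completeness for Kleene algebra with a distributive lattice of tests, and for tests with converse. Their tests are primitive, whereas ours are computed from programs. To our knowledge, Theorem 4.1 is new for each of the three theories, already when $H=\varnothing$.

Several of our ingredients are classical. The finite graph of consistent types follows Kozen and Parikh [11], and paths are the guarded strings of Kozen and Smith [12]. Describing a state by the tests it asserts and those it denies is standard in positive modal logic [7]. Summaries of detours come from two-way automata [21, 22]. The reduction to plain Kleene algebra follows a general method developed in [4, 19].

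The main new ingredient is Theorem 3.4. With complements, one can choose decompositions for which mismatched products vanish. Without them, the two passes of Lemma 3.3 do that work.

## 5 Conclusions

The standard axioms of Kleene algebra with domain prove all relational laws. This remains true with range, converse and antidomain, and under hypotheses expressing correctness or incorrectness triples. In particular, the free KAD is the algebra of regular sets of trees described by McLean, and his decision procedure [14] decides equational provability in $\mathsf{KAD}$.

**Future Works.** First, our results do not cover a divergence operator, which would express non-termination. It calls for an analogue of Theorem 3.4 for infinite paths. Second, our treatment of $\top$ uses converse, and we leave the converse-free case open. Third, Section 3 uses only commuting idempotents below $1$, so it may apply to other extensions of Kleene algebra whose assertions lack negation.

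## A Proofs

*Proof of Lemma 2.1.* Additivity makes $d$ monotone. The first and third axioms give $x=d(x)x$ and $d(1)=1$. The second gives $d(d(y))=d(y)$ and, with the third, $d(xy)\le d(x)$. So every $d(x)$ is a test, tests are idempotent, and sums of tests are tests.

For tests $p,q$, the test $d(pq)$ is below both. Hence
$$pq=d(pq)\,pq\le d(pq)=d(pq)\,d(pq)\le qp .$$
By symmetry, $pq=d(pq)=qp$. It follows that $d(px)=d(p\,d(x))=p\,d(x)$.

In $\mathsf{KADR}$, the last two axioms make the fixed points of $r$ and $d$ coincide, and the mirror argument applies. In $\mathsf{KADC}$ we have $x=d(x)x\le xx^\circ x$ and $p=d(p)\le pp^\circ\le p^\circ$. Converse is a monotone involution, so $p=p^\circ$. ∎

### A.1 Decompositions

*Proof of Proposition 3.2.* The claim for sums follows by distributivity. For products, fix $\alpha,\beta$ and put
$$S=\sum_{\alpha'\supseteq\alpha,\ \beta'\supseteq\beta}(MN)_{\alpha'\beta'} .$$
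Every summand is below $\alpha^+xy\beta^+$. For the other inequality we prove $\alpha^+x\gamma^+y\beta^+\le S$ by downward induction on $\gamma$, and then take $\gamma=\varnothing$.

The left side equals $(\alpha^+x\gamma^+)(\gamma^+y\beta^+)$. This is the sum of the products $M_{\alpha'\delta}N_{\delta'\beta'}$ with $\alpha'\supseteq\alpha$, $\beta'\supseteq\beta$ and $\delta,\delta'\supseteq\gamma$. If $\delta=\delta'=\gamma$, the product is below $S$ by definition. Otherwise it is below $\alpha^+x(\delta\cup\delta')^+y\beta^+$, where $\delta\cup\delta'\supsetneq\gamma$, and the inductive hypothesis applies. ∎

*Proof of Lemma 3.3.* Fix $\alpha,\beta$. Put $c=\gamma^+$ and $h=\gamma^+\gamma^-$, so that $ch=hc=h$ and $yhy\le y$. Define
$$u=\alpha^+yc,\qquad z=cyc,\qquad v=cy\beta^+,\qquad w=\alpha^+y\beta^+,$$
$$A=\sum_{\alpha'\supseteq\alpha}N_{\alpha'\gamma},\qquad n=N_{\gamma\gamma},\qquad B=\sum_{\beta'\supseteq\beta}N_{\gamma\beta'} .$$
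Since $c$ is idempotent, $\alpha^+y(cy)^*\beta^+=w+uz^*v$. The corresponding sum of entries of the pivot is $w+An^*B$. We must show that these two elements are equal.

Expand $u,z,v$ by Definition 3.1, and use $\delta^+\le h$ for $\delta\supsetneq\gamma$. This gives
$$A\le u\le A+uh,\qquad n\le z\le n+zh+hz,\qquad B\le v\le B+hv .\tag{4}$$
From $yhy\le y$ we get
$$uhz\le u,\qquad zhz\le z,\qquad zhv\le v,\qquad uhv\le w .\tag{5}$$
By (4), $An^*B\le uz^*v$. It remains to prove $uz^*v\le w+An^*B$.

**Backward pass.** Suppose $k\le m+hk$ and $zhk\le k$, and put $X=n^*m+hk$. Then $k\le X$ and
$$nX\le n^*m+zhk\le n^*m+k\le X .$$
Hence $n^*k\le X$, and so $An^*k\le An^*m+uhk$. By (4) and (5), this applies to $(k,m)=(z,\,n+zh)$ and to $(k,m)=(v,B)$. We obtain
$$An^*z\le An^*+An^*zh+u,\qquad\qquad An^*v\le An^*B+w .\tag{6}$$

**Forward pass.** Put $W=u+An^*z$. The first inequality of (6), with $u\le A+uh$, gives
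$$W\le An^*+Wh .$$
By (5), $Whz\le W$. Hence $Wz\le An^*z+Whz\le W$. Since $u\le W$, it follows that $uz^*\le W$.

Finally, (5) gives $Whv\le w+An^*v$. Therefore
$$uz^*v\le Wv\le An^*v+Whv\le An^*v+w\le An^*B+w ,$$
where the last step is the second inequality of (6). ∎

*Proof of Theorem 3.4.* List the types as $\gamma_1,\dots,\gamma_m$ in order of non-increasing size. Put $u_k=\gamma_1^++\dots+\gamma_k^+$ and $y_k=x(u_kx)^*$. Then $y_0=x$. Also $y_m=xx^*$, since $u_m=1$. The identity $(a+b)^*=a^*(ba^*)^*$ gives
$$y_k=y_{k-1}(\gamma_k^+y_{k-1})^* .$$
All proper supersets of $\gamma_k$ occur earlier in the list, so $\gamma_k^+\gamma_k^-\le u_{k-1}$ by (2). Moreover, $y_{k-1}u_{k-1}y_{k-1}\le y_{k-1}$.

Lemma 3.3 therefore applies at each stage. By induction, pivoting $M$ at $\gamma_1,\dots,\gamma_k$ yields a decomposition of $y_k$. For $k=m$ the resulting matrix is $MM^*$, by (F2). ∎

### A.2 Paths and Unfoldings

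*Proof of Proposition 4.3.* We first prove that $M(g)$ decomposes $g$, by induction on $g$ as a regular expression. A weighting satisfies $\alpha^+=t_\alpha+\alpha^+\alpha^-$. Downward induction and (2) then give $\alpha^+=\sum_{\delta\supseteq\alpha}t_\delta$.

**Case** $0$, $1$, or a test symbol $p$. The first is trivial. For the others, apply the last equation to $\alpha\cup\beta$ and to $\alpha\cup\beta\cup\{p\}$.

**Case** a step $s$. Clearly $M(s)_{\alpha\beta}\le\alpha^+s\beta^+$. We also have
$$\alpha^+s\beta^+\le M(s)_{\alpha\beta}+\alpha^+\alpha^-s\beta^++\alpha^+s\beta^+\beta^- .$$
For an edge, this follows by expanding $\alpha^+$ and $\beta^+$ as above. For a non-edge, multiply $\alpha^+s\beta^+\le\alpha^-s+s\beta^-$ by $\alpha^+$ on the left and by $\beta^+$ on the right. By (2), the last two terms are sums of elements $\alpha'^+s\beta'^+$ for strictly larger pairs $(\alpha',\beta')$. Downward induction on the pair concludes.

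**Case** sum, product or star. Apply Proposition 3.2 and Theorem 3.4.

We now prove the formula for the entries. For a set $E$ of consistent types, let $J_E$ keep the entries of $J$ indexed by $E$. The claim is that $M(g)=J_E+X$, where $E$ is the set of paths of length $0$ matching $g$ and $X=\mathrm{val}(P(g))$. It holds by definition for symbols and constants, and is preserved by sums.

A regular set $L$ of paths of positive length from $\alpha$ to $\beta$ satisfies $t_\alpha\mathrm{val}(L)=\mathrm{val}(L)=\mathrm{val}(L)\,t_\beta$, as one sees by factoring out the first or last edge. So multiplying $X$ by some $J_{E'}$ only erases the rows or columns outside $E'$. Now
$$(J_E+X)(J_{E'}+X')=J_{E\cap E'}+J_EX'+XJ_{E'}+XX' ,$$
and the four terms describe the four ways of joining two paths of zero or positive length. This proves the claim for products.

Since $J_E$ is below the identity matrix, $J+(J_E+X)(J_E+X)^*=J+XX^*$. This proves the claim for stars. The same recursion on matrices of languages shows that $P_{\alpha\beta}(g)$ is regular. ∎

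*Proof of Lemma 4.4.* We treat $d(g)$; the proof for $r(g)$ is its mirror image. For any weighting, Definition 3.1 with $\beta=\varnothing$ gives
$$\alpha^+g\le\alpha^-g+\sum_\beta M(g)_{\alpha\beta} .$$
If $d(g)\in\alpha$, then $d(\alpha^+g)=\alpha^+$. Applying $d$ therefore yields
$$\alpha^+\le\alpha^-+\sum_\beta d\big(M(g)_{\alpha\beta}\big).\tag{7}$$
If no path from $\alpha$ matched $g$, the sum would be $0$ by Proposition 4.3. This would contradict the consistency of $\alpha$.

Conversely, suppose a path from $\alpha$ matches $g$ through the word $\sigma_1\cdots\sigma_m\in L(g)$. Let $\beta_k$ be the type reached after $k$ symbols, so that $\beta_0=\alpha$. Put
$$p_k=d\big(\mathrm{val}((\sigma_1\cdots\sigma_k)^{-1}L(g))\big)\in\Phi .$$
We show $p_k\in\beta_k$ by downward induction, which suffices because $p_0=d(g)$.

The last quotient contains the empty word, so $p_m=1$, and $p_m\in\beta_m$ by consistency. For $k\ge1$, inclusion of languages gives $d(\sigma_kp_k)\le p_{k-1}$, and hence $\sigma_kp_k\le p_{k-1}\sigma_k$. Suppose that $p_k\in\beta_k$ but $p_{k-1}\notin\beta_{k-1}$.

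**Case** $\sigma_k$ is a step. Then $\beta_{k-1}^+\sigma_k\beta_k^+\le\sigma_kp_k\le\beta_{k-1}^-\sigma_k$, so the path uses a non-edge.

**Case** $\sigma_k$ is a test symbol. Then $\sigma_k\in\beta_k=\beta_{k-1}$, so $\beta_k^+\le\sigma_kp_k\le p_{k-1}\le\beta_k^-$. Thus $\beta_k$ is inconsistent.

Both cases are impossible. ∎

*Proof of Lemma 4.5.* If a step $s$ relates two nodes, their types form an edge with $s$. In $\mathsf{KADC}$ this uses the symmetry of edges under converse. Hence every walk spells a path.

We argue by induction on the nesting of $d$ and $r$. If the first claim holds for the test symbols of $g$, then the second holds for $g$, by the definition of matching. Now consider $d(g)$. If it belongs to the type of $v$, the attached path shows that it holds at $v$. If it holds at $v$, some walk from $v$ spells a path matching $g$, and Lemma 4.4 puts $d(g)$ in the type of $v$. The case of $r(g)$ is symmetric.

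Finally, let $d(p)\le d(q)$ be in $H$. A type $\alpha$ containing $d(p)$ but not $d(q)$ would satisfy $\alpha^+\le d(p)\le d(q)\le\alpha^-$ in $K$. No node has such a type, so the unfolding satisfies $H$. ∎

*Proof of Theorem 4.1 for $\mathsf{KAD}$ and $\mathsf{KADR}$.* Let $\pi$ be a path of length $n$ matching $e$, and take an unfolding of it. By Lemma 4.5, the unfolding satisfies $H$, and $e$ relates $0$ to $n$. Since $H\vDash e\le f$, so does $f$.

Each link can be traversed in one direction only, and the underlying graph is a tree. So the only walk from $0$ to $n$ is $\pi$, and therefore $\pi$ matches $f$.

Take the default weighting. Proposition 4.3 and (F1) give $M(e)\le M(f)$ entrywise. The sums of the entries are $e$ and $f$, so $e\le f$. ∎

### A.3 Converse and Extensions

We use three observations.

- For a test $p$, the set $\{(i,j):p\le f_{ij}\}$ is a preorder, by (3) and idempotence.
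- By (F4), the $\mathcal L$-paths of positive length that admit a run between given states at given ends form a regular set. Hence so do those with a given value of $\mathrm{Loop}$ or $\mathrm{Cross}$.
- For the weighting of a certificate, $\mathrm{val}(P_{\alpha\beta}(g))$ equals the value of the set of all $\mathcal L$-labellings of paths in $P_{\alpha\beta}(g)$. Indeed, substitute for each edge the sum of its labellings. Products with different labels at a junction may also arise. To exclude them, apply the substitution $(\alpha,s,\beta)\mapsto\sum_{\lambda,\lambda'}(\lambda,s,\lambda')$ in the equivalent form justified next.

Let $\tau$ send an edge $(\alpha,s,\beta)$ to $s\,t_\beta$. A regular set $P$ of paths of positive length from $\alpha$ satisfies $\mathrm{val}(P)=t_\alpha\tau(P)$. Likewise, let $\tau'$ send $(\lambda,s,\lambda')$ to $s\,t_{\lambda'}$. A regular set $L$ of labelled paths of positive length starting at $\lambda$ satisfies $\mathrm{val}(L)=t_\lambda\tau'(L)$.

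Both identities follow from (F1). Introduce a letter for each step and each weight. In $\mathrm{val}$, every internal weight occurs twice in succession. The two resulting languages are images of one regular language of alternating weights and steps, under substitutions that send each internal weight $t$ to $tt$ and to $t$ respectively. These substitutions have the same value in $K$.

In this form each position contributes exactly one weight. Substituting $t_\beta=\sum_\Lambda t_{(\beta,\Lambda)}$ then enumerates precisely the labellings, which proves the third observation.

*Proof of Lemma 4.6.* Treat each labelled edge $b=((\alpha,\Lambda),s,(\beta,\Lambda'))$ as a variable. Define an automaton on $Q$ over the letters $b$ and $b^\circ$:

- it has a transition $(i,b,j)$ if $(i,i')\in\Lambda$ and $(j',j)\in\Lambda'$ for some original transition $(i',s,j')$;
- it has a transition $(i,b^\circ,j)$ if $(i,i')\in\Lambda'$ and $(j',j)\in\Lambda$ for some original transition $(i',s^\circ,j')$.

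By the definition of a certificate, $\mathrm{val}(b)\le f_{ij}$ in the first case and $\mathrm{val}(b)^\circ\le f_{ij}$ in the second. By (3), the matrix $(f_{ij})$ therefore dominates the star of the value of the new transition matrix. So a regular expression $G_{ij}$ for the words leading from $i$ to $j$ in the new automaton has value at most $f_{ij}$.

(1) The inequality $L\le G_{ij}$ is valid for relations with converse. Indeed, take a sequence of states spelling some $\pi\in L$, and a run on $\pi$ from $(0,i)$ to $(n,j)$. The run changes position at least once, and each $\Lambda_k$ is a preorder. So its moves can be grouped into transitions of the new automaton. These trace a walk for $G_{ij}$ between the two ends of the sequence. By (F3), $\mathrm{val}(L)\le f_{ij}$.

The same argument shows that $\mathrm{val}(L)^\circ\le f_{ij}$ if every path in $L$ has a run from state $i$ at its last position to state $j$ at its first.

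(2) Let $L'$ be the set of labelled edges whose first label $(\alpha,\Lambda)$ has $(i,j)\in\Lambda$. Then $d(\mathrm{val}(L'))\le f_{ij}$. For $k\in Q$, let $L_k$ be the regular set of $\mathcal L$-paths, of any length $n>0$, with runs from $(0,i)$ to $(n,k)$ and from $(n,k)$ to $(0,j)$. Part (1) and its mirror form give
$$d(\mathrm{val}(L_k))\le\mathrm{val}(L_k)\,\mathrm{val}(L_k)^\circ\le f_{ik}f_{kj}\le f_{ij}.$$

Take $\pi\in L$ and a run from $(0,i)$ to $(0,j)$. If the run stays at position $0$, then $\pi$ begins with an edge in $L'$. Otherwise, cutting $\pi$ at the furthest position visited gives a prefix in some $L_k$. Thus every word of $L$ has a prefix in $L'\cup\bigcup_kL_k$. The claim follows from (F1), additivity and $d(xy)\le d(x)$. ∎

*Proof of Lemma 4.7.* The set of all labels has a certificate. For each consistent $\alpha$, assign $\alpha^+$ to the label $(\alpha,\Lambda)$ with the least admissible $\Lambda$, and assign $0$ to the others.

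The map $\mathrm{Next}$ is monotone, so iterating it from this finite set reaches a fixed point. It therefore suffices to turn a certificate for $\mathcal L$ into one for $\mathrm{Next}(\mathcal L)$.

Fix a consistent $\alpha$ and a subterm $d(g)\in\alpha$. For a preorder $\Theta$, let $L_{g,\Theta}$ be the regular set of $\mathcal L$-paths $\rho$ of positive length that start at type $\alpha$, match $g$ and have $\mathrm{Loop}(\rho)=\Theta$. Let $u_{g,\Theta}$ be $d(\mathrm{val}(L_{g,\Theta}))$, plus $t_{(\alpha,\Theta)}$ if $(\alpha,\Theta)\in\mathcal L$ and the path $\alpha$ matches $g$. These tests have three properties:

- $\alpha^+\le\alpha^-+\sum_\Theta u_{g,\Theta}$, by (7), Proposition 4.3 and the third observation;
- $u_{g,\Theta}\le f_{ij}$ for all $(i,j)\in\Theta$, by Lemma 4.6(2) and the definition of a certificate;
- $u_{g,\Theta}=0$ unless some $\mathcal L$-path $\rho$ from type $\alpha$ matches $g$ and has $\mathrm{Loop}(\rho)=\Theta$.

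Multiplying the first property over all subterms $d(g)\in\alpha$ gives
$$\alpha^+\le\alpha^-+\sum_{(\Theta_g)_g}\alpha^+\prod_g u_{g,\Theta_g}.$$
For each summand, let $\Lambda$ be the least preorder containing every $\Theta_g$ and the test transitions enabled by $\alpha$. The summand is a test below $f_{ij}$ for each of these generating pairs, and hence for all $(i,j)\in\Lambda$. If the summand is nonzero, then $(\alpha,\Lambda)\in\mathrm{Next}(\mathcal L)$ by the third property. Adding together the summands with the same label gives the required certificate. ∎

*Proof of Lemma 4.8.* Build an unfolding of $\pi$ in which every node has a label in $\mathcal L$. At a node $v$ labelled $(\alpha,\Lambda_v)$, attach for each subterm $d(g)\in\alpha$ an $\mathcal L$-path $\rho$ matching $g$ with $\mathrm{Loop}(\rho)\subseteq\Lambda_v$. Such a path exists because $\mathcal L=\mathrm{Next}(\mathcal L)$. The node $v$ keeps its label, and the new nodes take theirs from $\rho$.

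Let $T_v$ consist of $v$ and everything attached at $v$, directly or recursively. We claim that if the automaton for $f$ walks within $T_v$ from state $i$ at $v$ to state $j$ at $v$, then $(i,j)\in\Lambda_v$.

We use induction on the number of transitions. Split the walk at its visits to $v$. Since $\Lambda_v$ is a preorder, we can treat each piece separately.

**Case** a test transition at $v$. The test belongs to $\alpha$ by Lemma 4.5, so the pair of states lies in $\Lambda_v$.

**Case** an excursion into an attached path $\rho$. For each node $w\neq v$ of $\rho$, every maximal portion of the excursion inside $T_w$ starts and ends at $w$, and is shorter than the whole walk. By induction it can be replaced by one $\Lambda_w$-move. The result is a run on $\rho$, so the pair of states lies in $\mathrm{Loop}(\rho)\subseteq\Lambda_v$.

This proves the claim. By Lemma 4.5 and $H\vDash e\le f$, the automaton has a walk from state $i$ at node $0$ to state $j$ at node $n$, for some $(i,j)\in\mathrm{Acc}$. For each node $k$ of $\pi$, replace every maximal portion inside $T_k$ by a $\Lambda_k$-move. This gives a run on $\pi$, so $(i,j)\in\mathrm{Cross}(\pi)$. ∎

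*Proof of Theorem 4.1 for $\mathsf{KADC}$.* Take $\mathcal L$ and its certificate from Lemma 4.7, and use the associated weighting. By Proposition 4.3 and the third observation,
$$e=\mathrm{val}(L)+\sum_\lambda t_\lambda .$$
Here $L$ is the regular set of $\mathcal L$-paths of positive length matching $e$, and $\lambda$ ranges over the $\mathcal L$-paths of length $0$ matching $e$.

For such a $\lambda=(\alpha,\Lambda)$ we have $\mathrm{Cross}(\lambda)=\Lambda$. Lemma 4.8 then gives $t_\lambda\le f$.

By the same lemma, $L$ is the union of the regular sets $\{\pi\in L:(i,j)\in\mathrm{Cross}(\pi)\}$ for $(i,j)\in\mathrm{Acc}$. Each has value at most $f_{ij}\le f$, by Lemma 4.6(1). Hence $e\le f$. ∎

*Proof of Corollary 4.9.* Soundness is immediate in both cases.

**Case** antidomain. Working from the inside out, replace each subterm $\neg g$ by $d(b)$ for a fresh variable $b$. Add the test hypotheses $d(g)d(b)\le0$ and $1\le d(g)+d(b)$. In a structure, they force $d(b)$ to denote $\neg g$. So the new implication is relationally valid, and Theorem 4.1 derives it. Substituting the original terms for the fresh variables turns the added hypotheses into consequences of the axioms, and recovers the original implication.

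**Case** $\top$. Take a fresh variable $b$ and put $U=\big(\sum_a(a+a^\circ)\big)^*$, where $a$ ranges over $b$ and the variables of $e,f,H$. Replace $\top$ by $U$ throughout. In any structure, $U$ is the full relation on each connected component, and every term without $\top$ is evaluated separately on each component. The new implication is therefore valid, and it is derivable by the cases already proved. Now substitute $\top$ for $b$. The axiom $x\le\top$ gives $U=\top$, and we recover the original implication. ∎
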